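\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HP}{\mathbb{R}^2_+}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\frR}{\mathfrak{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Self-similar profiles for reductions of generalized SQG]{A short construction of self-similar blow-up profiles for the one-dimensional reductions of generalized SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou, Qin, Sire and Wu constructed self-similar blow-up solutions of infinite energy for the generalized Surface Quasi-Geostrophic (gSQG) equation on $\R^2$ and for a one-dimensional reduction of gSQG on $\HP$. We give short, self-contained proofs of both theorems, for the full range of parameters and with all the stated properties of the profile $f$. In terms of $-f'(r)/r$, the velocity law becomes a Riesz potential on $\R^5$. On the plane, the profile is then an integral of a principal eigenfunction. For the half-plane model, it comes from a fixed-point argument for $-rf'(r)/f(r)$ in which no barriers have to be propagated.
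\end{abstract}

\maketitle

\section{Introduction}

This paper concerns self-similar singularities of the inviscid generalized surface quasi-geostrophic (gSQG) equation
\begin{equation}\label{eq:gSQG}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp(-\Delta)^{\alpha-1}\theta,\qquad \alpha\in(0,1).
\end{equation}
Here $\nabla^\perp=(-\partial_y,\partial_x)$, and $(-\Delta)^{\alpha-1}$ is convolution on $\R^2$ with
\[
\frac{c_{0,\alpha}}{2\alpha}\,(x^2+y^2)^{-\alpha},\qquad c_{0,\alpha}=\frac{2^{2\alpha-1}\Gamma(1+\alpha)}{\pi\Gamma(1-\alpha)}.
\]
Hou, Qin, Sire and Wu \cite{HQSW} studied two one-dimensional reductions of this equation. The first is exact and describes solutions on $\R^2$ of the form $y\,\omega(x,t)$. The second models the dynamics along the boundary of the half-plane $\HP$. They found an expanding blow-up for the first and a focusing blow-up for the second. Our purpose is to prove these two results by simpler arguments.

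The solutions in question are odd in $x$ and unbounded. Every convolution that defines a velocity is therefore evaluated after adding the contributions of the source points $\xi$ and $-\xi$. The resulting integrals converge absolutely and give the velocities used in \cite{HQSW}.

\subsection{Main results}
The following are Theorems 1.1 and 1.2 of \cite{HQSW}, where the exponents carry a tilde.

\begin{theorem}[gSQG on $\R^2$]\label{thm:plane}
Let $\alpha\in(0,1)$. Equation \eqref{eq:gSQG} has a solution of infinite energy
\begin{equation}\label{eq:ansatz1}
\theta(x,y,t)=-xy\,f_*\Big(\frac{x}{(T-t)^{c_\ell}}\Big),\qquad t<T,
\end{equation}
which blows up at time $T$, and for which:
\begin{enumerate}
\item $f_*$ is even, nonnegative, and non-increasing on $[0,\infty)$;
\item the support of $f_*$ is $[-1,1]$, and $f_*$ is strictly decreasing on $[0,1]$;
\item $x\mapsto f_*(\sqrt x)$ is convex on $[0,\infty)$;
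\item $c_\ell=-1/(2-2\alpha)$;
\item $f_*$ is Lipschitz on $\R$ and smooth on $(-1,1)$.
\end{enumerate}
\end{theorem}

In this theorem $\theta$ is locally Lipschitz and $u$ is continuous. The equation holds classically wherever $|x|\neq(T-t)^{c_\ell}$, and hence in the sense of distributions.

The reduction of gSQG on $\HP$ is the equation
\begin{equation}\label{eq:HP}
\partial_t\theta+u\,\partial_x\theta=0,\qquad u(x,t)=-\frac{c_{0,\alpha}}{2\alpha}\int_\R\frac{\theta(\xi,t)}{|x-\xi|^{2\alpha}}\dd\xi .
\end{equation}

\begin{theorem}[1D reduction of gSQG on $\HP$]\label{thm:half}
Let $\alpha\in(0,\frac12)$. Equation \eqref{eq:HP} has a classical solution
\begin{equation}\label{eq:ansatz2}
\theta(x,t)=(T-t)^{c_\theta-c_\ell}\,x\,f_*\Big(\frac{x}{(T-t)^{c_\ell}}\Big),\qquad t<T,
\end{equation}
which blows up at time $T$, and for which:
\begin{enumerate}
\item $f_*$ is even, positive, and strictly decreasing on $[0,\infty)$;
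\item $x\mapsto f_*(\sqrt x)$ is convex on $[0,\infty)$;
\item $c_\ell>c_\theta>0$ and $c_\theta-2\alpha c_\ell=-1$;
\item $f_*\in C^\infty(\R)$.
\end{enumerate}
\end{theorem}

\subsection{Our contributions}
In \cite{HQSW} each theorem has its own Schauder argument. The invariant sets involve barriers and a slope condition with tuned constants, all of which must be shown to be preserved. Monotonicity and convexity are handled by two special kernels whose signs are read from their power series. We replace this with three observations.

First, the shape conditions on a profile $f$ say exactly that $g=-f'(r)/r$ is nonnegative and non-increasing. The velocity law acts on $g$ as a Riesz potential on radial functions in $\R^5$ (Lemma \ref{lem:lift}). So the shape is preserved because a convolution of radially decreasing functions is radially decreasing. No special kernels are needed, and $\alpha=\frac12$ is not a separate case.

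Second, on $\R^2$ the equation for $g$ is linear: $g$ is the principal eigenfunction of this Riesz potential on the unit ball. Theorem \ref{thm:plane} thus needs no fixed-point theorem, and the support is compact by construction.

Third, for \eqref{eq:HP} we take $p=-rf'/f$ as the unknown and normalize at $r=1$ instead of at the origin. The invariant set is then given by two monotonicity conditions and one prescribed value. The only estimate needed, $f\leq r^{-\delta}$ with $\delta=p(1)$, holds automatically, and continuity of the map is dominated convergence.

One elementary lemma gives smoothness in both theorems. Beyond basic real analysis, we use only the spectral theorem for compact self-adjoint operators and the Schauder--Tychonoff theorem.

\subsection{Related work}
The reductions and the profile equations are from \cite{HQSW}. So are the relation between $-rf'/f$ and the velocity that underlies our map \eqref{eq:R}, and the idea of deducing the focusing inequality from the convergence of the integral in \eqref{eq:b}. The use of Schauder's theorem on profiles that are decreasing and convex in $x^2$ is due to Huang, Qin, Wang and Wei \cite{HQWW}; see \cite{HQS} for a recent periodic version.

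For $\alpha=\frac12$, the ansatz $\theta=y\,\omega$ goes back to Castro and C\'ordoba \cite{CC} and leads to the De Gregorio model, whose expanding blow-up was established in \cite{CHH}. Huang, Tong and Wei \cite{HTW} obtained De Gregorio profiles as eigenfunctions of a compact self-adjoint operator on odd functions in $H^1_0(-1,1)$, and they report similar independent work of Jia and \v Sver\'ak. This is the closest precedent for Section \ref{sec:plane}, which carries their idea to all $\alpha$, in a variable that makes the shape of the profile visible. Equations such as \eqref{eq:plasma} below also describe steady states of aggregation with quadratic diffusion. For regular kernels, these were differentiated and treated as positive eigenvalue problems in \cite{BDF,Kaib}. For Riesz kernels, a variational theory is given in \cite{CHMV}.

The passage from dimension $d$ to $d+2$ is classical. It is a form of Bochner's relation \cite[p.~72]{Stein}; see also \cite{GT}, and \cite{DKTV} for its use with the fractional Laplacian of odd functions. Earlier blow-up results for \eqref{eq:HP}, known also as the one-dimensional $\alpha$-patch model, are in \cite{DL,DHRX,HR}.

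Section \ref{sec:plane} proves Theorem \ref{thm:plane} and Section \ref{sec:half} proves Theorem \ref{thm:half}. The appendix contains the regularity lemma.

\section{Generalized SQG on $\R^2$}\label{sec:plane}

For $\beta\in(0,2)$ and an odd function $w$, define the odd function
\begin{equation}\label{eq:J}
\J w(x):=\int_0^\infty w(\xi)\int_{|x-\xi|}^{|x+\xi|}\tau^{\beta-2}\dd\tau\dd\xi .
\end{equation}
It obeys the scaling law $\J[w(\cdot/L)](x)=L^\beta(\J w)(x/L)$ for $L>0$. Both velocity laws will be expressed through $\J$. For \eqref{eq:gSQG} we take $\beta=2-2\alpha$.

\subsection{1D reduction for gSQG on $\R^2$}
Let $\theta=y\,\omega(x)$, with $\omega$ odd, bounded and compactly supported. Write the source points as $(\pm\xi,y+\eta)$, and the difference of the two kernels as an integral in $\tau$. The stream function $\Psi=(-\Delta)^{\alpha-1}\theta$ becomes
\begin{equation}\label{eq:Psi}
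\begin{split}
\Psi(x,y)&=c_{0,\alpha}\int_0^\infty\omega(\xi)\int_{|x-\xi|}^{|x+\xi|}\int_\R\frac{(y+\eta)\,\tau}{(\tau^2+\eta^2)^{1+\alpha}}\dd\eta\dd\tau\dd\xi\\
&=c_{1,\alpha}\,y\,\J\omega(x),
\end{split}
\end{equation}
where $c_{1,\alpha}:=c_{0,\alpha}\int_\R(1+\eta^2)^{-1-\alpha}\dd\eta$. The triple integral converges absolutely: the $\eta$-integral of the absolute value is $O(|y|\tau^{-2\alpha}+\tau^{1-2\alpha})$, the variable $\tau$ stays bounded, and for fixed $\tau$ the variable $\xi$ ranges over a set of length at most $2\tau$.

\begin{proposition}\label{prop:reduce1}
Let $f$ be an even Lipschitz function with support $[-1,1]$, smooth on $(-1,1)$, such that $\J(xf)\in C^1(\R)$. Suppose that, for some $\lambda,\mu>0$,
\begin{equation}\label{eq:profile1}
\J(xf)=x(\lambda f+\mu)\quad\text{on }[-1,1].
\end{equation}
Then \eqref{eq:ansatz1}, with $f_*=f/(\beta c_{1,\alpha}\mu)$ and $c_\ell=-1/\beta$, solves \eqref{eq:gSQG}, has infinite energy, and blows up at time $T$.
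\end{proposition}

\begin{proof}
Put $L=(T-t)^{-1/\beta}$, so that $\dot L/L=L^\beta/\beta$. By \eqref{eq:Psi}, $u=\nabla^\perp\Psi$ is continuous. For $|x|>L$ we have $\theta=0$. For $|x|<L$, \eqref{eq:Psi}, \eqref{eq:profile1} and the scaling law give
\[
\Psi=c_{1,\alpha}\lambda L^\beta\,\theta-\frac{\dot L}{L}\,xy,\qquad
u=c_{1,\alpha}\lambda L^\beta\,\nabla^\perp\theta+\frac{\dot L}{L}\,(x,-y).
\]
The first term of $u$ is orthogonal to $\nabla\theta$. The flow of the second conserves $x/L$ and $Ly$, and hence conserves $\theta=-(Ly)(x/L)f_*(x/L)$. So \eqref{eq:gSQG} holds. The functions $\theta$ and $u_2$ are nonzero and linear in $y$, so neither lies in $L^2(\R^2)$. Finally, $\|\partial_y\theta\|_{L^\infty}=L\|xf_*\|_{L^\infty}\to\infty$ as $t\to T$.
\end{proof}

\subsection{Existence of solutions by an eigenvalue problem}
We solve \eqref{eq:profile1} by moving it to $\R^5$, where the constant $\mu$ disappears.

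\subsubsection{Introducing the maps $I_3$ and $I_5$}
We identify a function of $r=|z|$ with the corresponding radial function in any dimension, and with an even function on $\R$. For $d=3,5$, let $I_dh:=k_d*h$ on $\R^d$, where
\[
k_3(z)=\frac1{2\pi}|z|^{\beta-3},\qquad k_5(z)=\frac{3-\beta}{4\pi^2}|z|^{\beta-5}.
\]
All our profiles have the form
\begin{equation}\label{eq:fg}
f(r)=\int_r^\infty s\,g(s)\dd s,\qquad\text{that is,}\qquad f(\sqrt x)=\frac12\int_x^\infty g(\sqrt s)\dd s .
\end{equation}
If $g\geq0$ is non-increasing and $f(0)<\infty$, then $f$ is non-increasing and $f(\sqrt x)$ is convex on $[0,\infty)$.

\subsubsection{Properties of $I_3$ and $I_5$}
The next lemma serves both theorems.

\begin{lemma}\label{lem:lift}
Let $\beta\in(0,2)$, let $g\geq0$ be measurable on $(0,\infty)$, and let $f$ be given by \eqref{eq:fg}. Then, with values in $[0,\infty]$,
\begin{align}
\J(xf)(r)&=r\,I_3f(r),&&r>0,\label{eq:13}\\
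I_3f(r)&=\int_r^\infty s\,I_5g(s)\dd s,&&r\geq0.\label{eq:35}
\end{align}
If $g$ is non-increasing, then so is $I_5g$.
\end{lemma}

\begin{proof}
Use spherical coordinates in $\R^3$, and substitute $\tau^2=r^2+s^2-2rs\cos\varphi$ for the polar angle $\varphi$. This gives
\[
I_3f(r)=\int_0^\infty s^2f(s)\int_{|r-s|}^{r+s}\tau^{\beta-3}\,\frac{\tau\dd\tau}{rs}\dd s,
\]
which is \eqref{eq:13}.

For radial $h\geq0$ on $\R^5=\R^3\times\R^2$, consider the marginal
\[
Mh(z):=\int_{\R^2}h(z,\zeta)\dd\zeta=2\pi\int_{|z|}^\infty s\,h(s)\dd s,\qquad z\in\R^3.
\]
Then $Mk_5=k_3$ and $Mg=2\pi f$. By Tonelli's theorem $M(k_5*g)=Mk_5*Mg$, which is \eqref{eq:35}.

If $g$ is non-increasing, then $g$ and $k_5$ are positive superpositions of indicator functions of centered balls (possibly of infinite radius). So it suffices that, for a unit vector $e$, the volume of $B_a(0)\cap B_{a'}(re)$ is non-increasing in $r\geq0$. This holds on each line parallel to $e$, which meets the two balls in intervals of fixed lengths whose midpoints are a distance $r$ apart.
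\end{proof}

\subsubsection{Existence of the eigenfunction $g$}

\begin{proposition}\label{prop:eigen}
There are $\lambda>0$ and a bounded non-increasing function $g$, positive on $(0,1)$ and zero on $[1,\infty)$, such that $I_5g=\lambda g$ on $(0,1)$.
\end{proposition}

\begin{proof}
Let $B$ be the open unit ball of $\R^5$. Extend functions in $L^2(B)$ by zero, and let $Ah=\mathbf 1_B\,I_5h$. This operator is self-adjoint on $L^2(B)$. It is compact, because the kernels $\min(k_5,n)$ give Hilbert--Schmidt operators and $\|k_5-\min(k_5,n)\|_{L^1}\to0$.

Put $\lambda=\|A\|>0$ and let $h$ be a unit eigenfunction with eigenvalue $\pm\lambda$. Since $\langle A|h|,|h|\rangle\geq|\langle Ah,h\rangle|=\lambda$, we have $A|h|=\lambda|h|$. As $\langle\mathbf 1_B,|h|\rangle>0$, the orthogonal projection $g$ of $\mathbf 1_B$ onto $\ker(A-\lambda)$ is nonzero. By the spectral theorem,
\[
g=\lim_{n\to\infty}\Big(\frac{\lambda+A}{2\lambda}\Big)^n\mathbf 1_B\quad\text{in }L^2(B).
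\]
By Lemma \ref{lem:lift}, every term of this sequence is nonnegative, radial and non-increasing. Hence so is $g$. We use the representative $g=\lambda^{-1}\mathbf 1_BI_5g$, which is positive in $B$.

To see that $g$ is bounded, fix an integer $n>5/(2\beta)$. Then $k_5\in L^q_{\loc}$ for $\frac1q=1-\frac1{2n}$. By Young's inequality, each application of $A$ lowers the reciprocal of the Lebesgue exponent by $\frac1{2n}$. Thus $g=\lambda^{-n}A^ng\in L^\infty$.
\end{proof}

\subsubsection{Properties of the profile $f_*$}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Take $g$ from Proposition \ref{prop:eigen} and define $f$ by \eqref{eq:fg}. Then $f$ is Lipschitz and has properties (1)--(3). Put $\mu:=I_3f(1)\in(0,\infty)$. By \eqref{eq:35},
\begin{equation}\label{eq:plasma}
I_3f(r)=\mu+\lambda\int_r^1s\,g(s)\dd s=\mu+\lambda f(r),\qquad 0\leq r\leq1 .
\end{equation}
By \eqref{eq:13}, this gives \eqref{eq:profile1}. Since $g$ is bounded with compact support, $I_5g$ is continuous, so \eqref{eq:13} and \eqref{eq:35} give $\J(xf)\in C^1(\R)$. Applying Lemma \ref{lem:reg} repeatedly to \eqref{eq:plasma} shows that $f$ is smooth in the open unit ball of $\R^3$, and hence on $(-1,1)$. Proposition \ref{prop:reduce1} completes the proof.
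\end{proof}

\section{Generalized SQG on $\HP$}\label{sec:half}

In this section $\alpha\in(0,\frac12)$, and $\J$, $I_3$, $I_5$ are taken with $\beta=1-2\alpha\in(0,1)$. For odd $\theta$, the velocity in \eqref{eq:HP} is then $u=-c_{0,\alpha}\J\theta$.

\subsection{The profile equation for the 1D reduction}

\begin{proposition}\label{prop:reduce2}
Let $f$ be an even positive function of the form \eqref{eq:fg}, such that $f$ and $I_3f$ are smooth. Suppose that, for some $b,c>0$,
\begin{equation}\label{eq:profile2}
(b+c-I_3f)(f+rf')=cf\qquad\text{and}\qquad \frac b{b+c}>\beta .
\end{equation}
Put $D=2\alpha(b+c)-c$ and
\[
f_*=\frac f{c_{0,\alpha}D},\qquad c_\ell=\frac{b+c}D,\qquad c_\theta=\frac cD .
\]
Then $D>0$, $c_\ell>c_\theta>0$ and $c_\theta-2\alpha c_\ell=-1$. Moreover, \eqref{eq:ansatz2} is a classical solution of \eqref{eq:HP} that blows up at time $T$.
\end{proposition}

\begin{proof}
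We have $D=b-\beta(b+c)>0$, and the claims on the exponents follow. Let $X=x/(T-t)^{c_\ell}$ and $\Theta(X)=Xf_*(X)$, so that $\theta=(T-t)^{c_\theta}\Theta(X)$. By the scaling law and \eqref{eq:13},
\[
u=-c_{0,\alpha}(T-t)^{c_\theta+\beta c_\ell}\,X\,I_3f_*(X),\qquad c_\theta+\beta c_\ell=c_\ell-1 .
\]
Therefore
\[
\partial_t\theta+u\,\partial_x\theta=(T-t)^{c_\theta-1}\big[(c_\ell-c_{0,\alpha}I_3f_*)\,X\Theta'-c_\theta\Theta\big],
\]
which vanishes by \eqref{eq:profile2}. Finally, $\partial_x\theta(0,t)=f_*(0)(T-t)^{c_\theta-c_\ell}\to\infty$.
\end{proof}

\subsection{Existence of solutions by a fixed-point method}
In terms of $p=-rf'/f$ and $W=b-I_3f$, the equation in \eqref{eq:profile2} reads $p=W/(c+W)$. If $b=I_3f(0)$, then \eqref{eq:35} gives $W(r)=\int_0^rs\,I_5g(s)\dd s$. These relations suggest a fixed-point problem for $p$.

\subsubsection{The invariant set $\V$}
Put $\delta=\beta/2$ and
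\[
\V:=\left\{p:(0,\infty)\to[0,1]\ :\
\begin{aligned}
&p\text{ is non-decreasing},\quad p(1)=\delta,\\
&p(r)/r^2\text{ is non-increasing}
\end{aligned}\right\}.
\]
This set is convex and contains the constant $\delta$. Each $p\in\V$ satisfies
\[
p(r)\geq\delta\min(1,r^2)>0,\qquad 0\leq p(s)-p(r)\leq\frac{s^2}{r^2}-1\quad(0<r<s).
\]
So $\V$ is locally equicontinuous, and pointwise convergence in $\V$ is locally uniform. Since $\V$ is closed under this convergence, the Arzel\`a--Ascoli theorem shows that it is a compact subset of the Fr\'echet space $C((0,\infty))$.

\subsubsection{Introducing the map $\frR$}
For $p\in\V$, set
\begin{gather*}
f_p(r):=\exp\Big(-\int_1^r\frac{p(s)}s\dd s\Big),\qquad
g_p(r):=-\frac{f_p'(r)}r=\frac{p(r)}{r^2}f_p(r),\\
W_p(r):=\int_0^rs\,I_5g_p(s)\dd s .
\end{gather*}
Since $p\leq\delta$ on $(0,1]$ and $p\geq\delta$ on $[1,\infty)$, we have $f_p\leq r^{-\delta}$ for all $r>0$. The potential $I_5(r^{-2-\delta})$ is finite away from the origin, because $\beta<2+\delta<5$. It is homogeneous of degree $\beta-2-\delta=\delta-2$. Thus, with $C$ depending only on $\beta$,
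\begin{equation}\label{eq:bounds}
0<g_p\leq r^{-2-\delta},\qquad 0<I_5g_p\leq Cr^{\delta-2},\qquad 0<W_p\leq Cr^\delta .
\end{equation}
We may therefore define
\begin{equation}\label{eq:R}
\frR(p):=\frac{W_p}{c_p+W_p},\qquad c_p:=\frac{1-\delta}{\delta}\,W_p(1)>0 .
\end{equation}

\begin{remark}
For general $p\in\V$, both $f_p(0+)$ and $I_3f_p$ may be infinite, as they are for $p\equiv\delta$. The map $\frR$ uses neither quantity. We will prove their finiteness only at the fixed point, which is why $\V$ needs no barriers.
\end{remark}

\subsubsection{Existence of a fixed point of $\frR$}
We use the Schauder--Tychonoff theorem \cite[Theorem 5.28]{Rudin}: a continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.

\begin{proposition}\label{prop:fixed}
The map $\frR$ sends $\V$ continuously into itself, and so has a fixed point.
\end{proposition}

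\begin{proof}
The function $g_p$ is the product of the positive non-increasing functions $p/r^2$ and $f_p$. By Lemma \ref{lem:lift}, $I_5g_p$ is non-increasing, and hence so is
\[
\frac{W_p(r)}{r^2}=\int_0^1t\,I_5g_p(tr)\dd t .
\]
Since $W_p$ is positive and increasing, $\frR(p)$ is increasing with values in $(0,1)$, and $\frR(p)/r^2=(W_p/r^2)(c_p+W_p)^{-1}$ is non-increasing. The choice of $c_p$ gives $\frR(p)(1)=\delta$. So $\frR(p)\in\V$.

If $p_n\to p$ in $\V$, then $g_{p_n}\to g_p$ pointwise. By \eqref{eq:bounds} and dominated convergence, $I_5g_{p_n}\to I_5g_p$ and then $W_{p_n}\to W_p$ pointwise on $(0,\infty)$. Hence $\frR(p_n)\to\frR(p)$ pointwise, and thus in $\V$.
\end{proof}

\subsubsection{Properties of the fixed point}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Let $p=\frR(p)$, and write $f,g,W,c$ for $f_p,g_p,W_p,c_p$. We check the hypotheses of Proposition \ref{prop:reduce2}.

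\emph{Shape.} By \eqref{eq:bounds}, $p\leq W/c=O(r^\delta)$. So $p$, $W$ and $f$ extend continuously to $r=0$, with $p(0)=W(0)=0$, and
\begin{equation}\label{eq:fp}
f(r)=f(0)\exp\Big(-\int_0^1p(tr)\,\frac{\mathrm{d}t}t\Big).
\end{equation}
Since $f\leq r^{-\delta}$ tends to $0$ at infinity, \eqref{eq:fg} holds. As $g$ is positive and non-increasing, $f$ has properties (1) and (2).

\emph{The profile equation.} By \eqref{eq:35},
\begin{equation}\label{eq:b}
b:=W(\infty)=I_3f(0)=2\int_0^\infty s^{\beta-1}f(s)\dd s\in(0,\infty].
\end{equation}
Suppose that $p(\infty)\leq\beta$. Then $f\geq r^{-\beta}$ for $r\geq1$, so $b=\infty$. But then $p=W/(c+W)$ tends to $1>\beta$, a contradiction. Hence $p(\infty)>\beta$. It follows that $f=O(r^{-\gamma})$ at infinity for some $\gamma>\beta$, so that
\[
b<\infty\qquad\text{and}\qquad \frac b{b+c}=p(\infty)>\beta .
\]
Now \eqref{eq:35} gives $I_3f=b-W$, and therefore
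\[
(b+c-I_3f)(f+rf')=(c+W)(1-p)f=cf .
\]
This proves \eqref{eq:profile2}.

\emph{Smoothness.} Regard $f$, $W$ and $p$ as continuous radial functions on $\R^3$. Since $b<\infty$, Lemma \ref{lem:reg} applies to $f$. With $\eps$ as in that lemma, suppose that $f\in C^s_{\loc}(\R^3)$ for some $s\in\{0,\eps,2\eps,\dots\}$. Then $W=b-I_3f$ and $p=W/(c+W)$ belong to $C^{s+\eps}_{\loc}(\R^3)$. Since $p(0)=0$, on each centered ball $B_R$ we have
\[
\|p(t\,\cdot)\|_{C^{s+\eps}(B_R)}\leq C_{R,s}\,t^{\min(1,s+\eps)},\qquad 0<t\leq1 .
\]
This is integrable against $\mathrm{d}t/t$, so \eqref{eq:fp} gives $f\in C^{s+\eps}_{\loc}(\R^3)$. By induction, $f$ and $I_3f$ are smooth on $\R^3$, and hence on $\R$. Proposition \ref{prop:reduce2} completes the proof.
\end{proof}

\appendix
\section{An auxiliary regularity lemma}

We include a proof of a weak form of the classical H\"older estimate for Riesz potentials (compare \cite[Chapter V]{Stein}). For $s=m+\sigma$, with $m\geq0$ an integer and $0\leq\sigma<1$, we write $C^s=C^{m,\sigma}$, where $C^{m,0}=C^m$.

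\begin{lemma}\label{lem:reg}
Let $\beta\in(0,2)$, and let $\eps<\beta$ be the reciprocal of a positive integer. Let $h$ be continuous on $\R^3$ with $\int|h(z)||z|^{\beta-3}\dd z<\infty$, and let $\Omega\subseteq\R^3$ be open. If $h\in C^s_{\loc}(\Omega)$ for some $s\in\{0,\eps,2\eps,\dots\}$, then $I_3h\in C^{s+\eps}_{\loc}(\Omega)$.
\end{lemma}

\begin{proof}
By differentiation under the integral, $I_3h$ is smooth on any open set where $h$ vanishes. Using a cutoff, we may thus assume that $h\in C^s(\R^3)$ has compact support. Derivatives commute with convolution, so we may also assume that $s<1$. Then $s+\eps\leq1$.

Take $\chi\in C_c^\infty(\R^3)$ equal to $1$ near the origin, and write
\[
k_3=(1-\chi)k_3+\sum_{j\geq0}\phi_j,\qquad \phi_j(z):=k_3(z)\big(\chi(2^jz)-\chi(2^{j+1}z)\big).
\]
The first term contributes a smooth function to $I_3h$. Let $v_j=\phi_j*h$. We have $\phi_j=2^{j(3-\beta)}\phi_0(2^j\,\cdot)$ with $\phi_0\in C_c^\infty$, and $\int\nabla\phi_j=0$. Hence $\|v_j\|_{C^s}\leq C2^{-j\beta}$ and
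\[
|\nabla v_j(z)|=\Big|\int\nabla\phi_j(w)\big(h(z-w)-h(z)\big)\dd w\Big|\leq C2^{j(1-s-\beta)} .
\]
These bounds imply $\|v_j\|_{C^{s+\eps}}\leq C2^{j(\eps-\beta)}$. This is immediate if $s+\eps=1$. Otherwise it follows from
\[
|v_j(z)-v_j(z')|\leq C2^{-j\beta}\rho^s\min\big(1,(2^j\rho)^{1-s}\big)\leq C2^{j(\eps-\beta)}\rho^{s+\eps},\qquad\rho=|z-z'| .
\]
Since $\eps<\beta$, the series $\sum_jv_j$ converges in $C^{s+\eps}$.
\end{proof}

\end{document}
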